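# Approximation Power of Smooth Splines on Hexahedral Meshes of Complex Domains

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study $C^r$ splines on three-dimensional domains assembled from trilinear hexahedral patches. On triangular, quadrilateral and tetrahedral meshes, $C^1$ splines of a fixed, sufficiently high degree have the optimal approximation order. We show that this is false for hexahedral meshes. We work directly with the smoothness conditions, so that no finite element or local basis is needed. For generic vertex positions, and for every degree $p$, the $L^q$ approximation order is at most $p+1-r+1/q$. This order is attained on meshes of any topology when the smoothness inside the patches is at most $p-4r-1$. For every $p$ we also construct a mesh on which $C^1$ splines of degree $p$ do not converge uniformly under refinement. Hence no $C^1$ hexahedral element with polynomial reference shape functions converges in the energy norm on all shape-regular meshes.

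*Key words and phrases:* Approximation order, Hexahedral mesh, Isogeometric analysis, Locking, Smoothness constraints, Trivariate splines.

## 1. Introduction

Roughness penalties and fourth-order differential equations call for continuously differentiable trial functions, often on domains of complicated shape. A common way to describe such a domain in three dimensions is to divide it into deformed cubes and to use tensor product splines on each cube. The splines must then be joined smoothly across the interfaces, and the constraints that join them may reduce their accuracy.

We consider the basic case of trilinear patches. Let $\Omega\subset\mathbb R^3$ be the interior of a union of patches $\Phi([0,1]^3)$, and let

$$V_h=\{\psi\in C^r(\Omega):\ \psi\circ\Phi \text{ is a tensor product spline of degree } p \text{ with knot spacing } h, \text{ for every patch}\}.$$

Without the constraints between patches, smooth functions are approximated with error $O(h^{p+1})$. Two questions arise. Does $V_h$ keep this order once $p$ is large enough? Is there at least one degree for which $V_h$ converges on every mesh?

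For the other standard cell shapes both answers are positive. Degree $3r+2$ suffices on triangles (Lai and Schumaker, 2007), and degree $2^nr+1$ on simplices in $\mathbb R^n$ (Ženíšek, 1973; Hu, Lin and Wu, 2024). On bilinear quadrilaterals there are $C^1$ elements of optimal order for every $p\ge5$ (Brenner and Sung, 2005; Kapl, Sangalli and Takacs, 2021). Collin, Sangalli and Takacs (2016) identified a class of planar multi-patch parameterizations, containing the bilinear ones, that is suitable for $C^1$ approximation. Hughes et al. (2021) survey this area.

Much less is known for volumes. Birner, Jüttler and Mantzaflaris (2018) and Birner and Kapl (2019) studied dimensions and locally supported bases for two trilinear patches. Birner, Jüttler and Mantzaflaris (2021) observed and explained a loss of order at low degrees. Kapl and Vitrih (2022) gave a framework for constructing $C^1$ spaces on trilinear multi-patch volumes and explored their accuracy numerically. We know of no error estimate for general volumes, and of no obstruction that applies to every degree.

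We define the spline space by its constraints, as Wang, Wang, Lai and Gao (2016) did for partially linear models on planar domains, building on Awanou, Lai and Wenston (2005). They write a spline in Bernstein form on each cell and collect all smoothness conditions in one linear system. They then work with the null space of this system instead of constructing finite elements. Li et al. (2021) did the same on tetrahedra. On hexahedra it turns out that no suitable element exists.

Each block of constraints is a polynomial identity, so it remains true far outside the cell to which it belongs. Evaluating it at infinity, or at the apex of a trapezoidal face, gives relations that extend across a whole interface.

We answer both questions in the negative and find the exact order for generic meshes. For $C^1$ splines of sufficiently high degree it is $p$ in $L^\infty$, $p+1/2$ in $L^2$ and $p-3/2$ in $H^2$. When planar faces are allowed, the degree needed for convergence grows linearly, in the worst case, with the number of such faces at an edge.

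Several ingredients have earlier sources. Lower bounds obtained by summing constraints along a strip of cells are due to de Boor and Höllig (1983) and de Boor and Jia (1993). McDonald and Schenck (2009) showed that points where prolonged edges meet influence spline spaces on polygonal partitions. Our upper bound uses Ženíšek's orders $r$, $2r$, $4r$ on faces, edges and vertices. It describes an interface by a trace and transversal derivatives, as Collin, Sangalli and Takacs (2016) do.

Section 2 introduces the meshes, the spline spaces and their constraints. Section 3 states the main results. Section 4 works through an example, Section 5 gives consequences for penalized fitting, and Section 6 concludes. The mesh construction and the proofs are in the appendices.

## 2. Hexahedral Meshes and Constrained Spline Spaces

We write $D^jf[\mathbf a_1,\dots,\mathbf a_j]$ for the $j$-th derivative of $f$ as a multilinear form. An exponent on an argument means that the argument is repeated.

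### 2.1. Hexahedral meshes

A *patch* is the image of $[0,1]^3$ under an injective map $\Phi(u,v,w)$ that is affine in each variable and has $\det D\Phi\ne0$ on the closed cube. A *mesh* is a finite set of patches, any two of which are disjoint or meet in a common vertex, edge or face. The interior of their union is $\Omega$.

A face shared by two patches is an *interface*. After applying symmetries of the cube, the two maps satisfy

$$\Phi^+(0,v,w)=\Phi^-(0,v,w)=F(v,w).$$

The map $F$ is bilinear. Thus $F_v$ depends only on $w$, $F_w$ depends only on $v$, and $F_{vw}$ is constant.

An interface is *twisted* if its four vertices are not coplanar. It is *exceptional* if it is planar but not a parallelogram. Let $\nu$ be the largest number of exceptional interfaces that contain one edge.

The two Jacobians on an interface,

$$\alpha^\pm(v,w)=\det(\Phi_u^\pm,F_v,F_w),$$

have degree at most two in $v$. We call the interface *generic* if, possibly after exchanging the names of $v$ and $w$, their resultant as quadratics in $v$ is not the zero polynomial in $w$. This means that, for all but finitely many $w$, the polynomials $\alpha^\pm(\cdot,w)$ have no common complex zero and at least one of them has degree two.

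A generic interface is twisted. Indeed, on a planar interface with unit normal $\mathbf n$ we have $\alpha^\pm=J\,(\mathbf n\cdot\Phi_u^\pm)$, where $J=\det(F_v,F_w,\mathbf n)$ is affine. Either $J$ supplies a common zero, or both polynomials have degree below two.

### 2.2. B-form splines

Let $1/h$ be a positive integer. For $0\le\sigma<a$, let $\mathbb S(a,\sigma)$ be the space of $C^\sigma$ piecewise polynomials of degree at most $a$ on $[0,1]$, with breakpoints at the multiples of $h$. Let $\mathbb S^n(a,\sigma)$ be its $n$-fold tensor product. For integers $1\le r\le s<p$, define

$$V_h=\{\psi\in C^r(\Omega):\ \psi\circ\Phi\in\mathbb S^3(p,s)\text{ for every patch}\}. \tag{2.1}$$

The images of the small cubes of side $h$ are the *cells*. They form a shape-regular family of hexahedral meshes as $h\to0$.

On each small cube, expand $\psi\circ\Phi$ in tensor product Bernstein polynomials, and collect all coefficients in a vector $\boldsymbol\gamma$. Membership in $V_h$ is then a linear system $\mathbf H\boldsymbol\gamma=\mathbf 0$.

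### 2.3. Smoothness constraints

As in Wang et al. (2016), a QR decomposition of $\mathbf H^{\mathrm T}$ splits the coefficient space into the null space of $\mathbf H$, which is $V_h$, and the row space, which consists of the functionals vanishing on $V_h$. Our lower bounds can be read as exhibiting elements of the row space, and our upper bound as moving an unconstrained approximation into the null space by changing a few layers of coefficients.

The rows that express $C^1$ continuity across an interface are well known; see Birner, Jüttler and Mantzaflaris (2018). Put $S^\pm=\psi\circ\Phi^\pm$ and $f=\psi\circ F$. The four vectors $\Phi_u^+,\Phi_u^-,F_v,F_w$ satisfy the linear dependence given by Cramer's rule. Its inner product with $\nabla\psi$ gives, at $u=0$,

$$\alpha^-S_u^+-\alpha^+S_u^-+\det(\Phi_u^+,\Phi_u^-,F_w)\,f_v-\det(\Phi_u^+,\Phi_u^-,F_v)\,f_w=0. \tag{2.2}$$

The next lemma, proved in Appendix B, gives two less visible consequences of the constraints.

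**Lemma 1.** *Let $\psi\in V_h$, and let $I$ be a knot interval.*

*(i) On a generic interface, for all $w\in[0,1]$ and $\mathbf e\in\mathbb R^3$, the function $v\mapsto D^r\psi(F(v,w))[\mathbf e^r]$ is a polynomial of degree at most $p-r$ on $I$.*

*(ii) Suppose that an interface satisfies $F_w(v^*)=\mathbf0$ for some real $v^*$, and that $\det(\Phi_u^+,\Phi_u^-,F_v)(v^*,\cdot)$ is not the zero polynomial. Let $\pi_w$ be the polynomial that agrees with $\psi(F(\cdot,w))$ on $I$. Then $\pi_w(v^*)$ does not depend on $w\in[0,1]$.*

In (ii) the interface is a trapezoid, and $v^*\notin[0,1]$ is the parameter at which its prolonged legs meet.

## 3. Asymptotic Results

Fix the mesh and the integers $1\le r\le s<p$, and let $h\to0$. Write

$$\mathcal E_h(g)=\inf_{\psi\in V_h}\|g-\psi\|_{W^{k,q}(\Omega)},\qquad m=\begin{cases}p-r,&\nu=0,\\ p-(4\nu+3)r,&\nu\ge1.\end{cases}$$

We use the following assumptions.

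- **(A1)** $g\in C^{p+1}(\mathbb R^3)$, $1\le q\le\infty$, and $k$ is an integer with $0\le k\le\min(r+1,\,p+1-r)$.
- **(C1)** There is a generic interface on which $\Theta_g=D^{p+1}g(F)[F_v^{\,p+1-r},F_w^{\,r}]$ does not vanish identically.
- **(C2)** $m\ge s+3r+1$.

Under (A1), splines without constraints between patches have error $O(h^{p+1-k})$ on each patch. The requirement on $g$ in (C1) is mild. It holds for $g(\mathbf x)=(\boldsymbol\xi\cdot\mathbf x)^{p+1}$ and almost every $\boldsymbol\xi$. When $\nu=0$, Condition (C2) reads $s\le p-4r-1$, so for $r=s=1$ it holds for all $p\ge6$.

The first theorem shows that a single generic interface lowers the order, whatever the degree.

**Theorem 1.** *Under (A1) and (C1), there is $c>0$ such that, for all sufficiently small $h$,*

$$\mathcal E_h(g)\ge c\,h^{\,p+1-r-k+1/q}.$$

The second theorem places no restriction on the numbers of patches at edges and vertices.

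**Theorem 2.** *Under (A1) and (C2), there is $C$, independent of $g$ and $h$, such that, for all sufficiently small $h$,*

$$\mathcal E_h(g)\le C\,h^{\,m+1-k+1/q}\,\|g\|_{W^{p+1,\infty}(\Omega)}.$$

The resultant in Section 2.1, evaluated at $w=0$, is a polynomial in the twelve vertices of the two patches. The example in Section 4 shows that this polynomial is nonzero. So for almost all admissible positions of the vertices, every interface is generic, and then $\nu=0$. The two theorems now match.

**Corollary 1.** *Fix the combinatorial type of a mesh with at least one interface, and let $r\le s\le p-4r-1$. For almost all admissible vertex positions, and all $k$ and $q$ as in (A1),*

$$\sup\{\mathcal E_h(g):\ g\in C^{p+1}(\mathbb R^3),\ \|g\|_{W^{p+1,\infty}(\Omega)}\le1\}\asymp h^{\,p+1-r-k+1/q}.$$

The last theorem shows that the dependence on $\nu$ in Theorem 2 cannot be removed.

**Theorem 3.** *For every $p\ge2$ there is a mesh of a connected domain, with $\nu=p+1$ and with the points $A_i=(i,0,0)$, $0\le i\le p+1$, among its vertices, such that*

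$$\sum_{i=0}^{p+1}(-1)^i\binom{p+1}{i}\psi(A_i)=0 \tag{3.1}$$

*for all $h$, all $1\le r\le s<p$ and all $\psi\in V_h$. In particular, $g(\mathbf x)=\cos(\pi x_1)$ satisfies*

$$\|g-\psi\|_{L^\infty(\Omega)}\ge1,\qquad\|g-\psi\|_{H^2(\Omega)}\ge c$$

*for all $\psi\in V_h$, with $c>0$ independent of $h$.*

Consider any $C^1$ hexahedral element whose shape functions are polynomials of bounded degree on the reference cube. On the cells of a refined mesh it generates a subspace of $V_h$, with $r=s=1$ and some fixed $p$. By Theorem 3, no such element converges in $L^\infty$ or in $H^2$ on all shape-regular families.

For $r=s=1$, let $p^*(\nu)$ be the least degree that gives uniform convergence to smooth functions on all meshes with at most $\nu$ exceptional interfaces per edge. Theorems 2 and 3 give

$$p^*(0)\le6,\qquad \nu\le p^*(\nu)\le4\nu+8\quad(\nu\ge3).$$

## 4. An Example

The mechanism of Theorem 1 can be checked by hand for $r=1$ and the patches

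$$\Phi^+=(v,\ w,\ vw+u),\qquad\Phi^-=(v,\ w+uv,\ vw-u).$$

They lie on opposite sides of the surface $x_3=x_1x_2$. Here $\alpha^+=1$ and $\alpha^-=-(1+v^2)$, so the interface is generic. Equation (2.2) becomes

$$S_u^-=v\,f_w-(1+v^2)\,S_u^+ .$$

For $v$ in one knot interval, write $f=c(w)v^p+\cdots$ and $S_u^+=b_0(w)v^p+b_1(w)v^{p-1}+\cdots$. The left side has degree at most $p$ in $v$, so $b_0=0$ and $c'=b_1$. Therefore

$$c(1)-c(0)=\int_0^1b_1(w)\,dw. \tag{4.1}$$

Take $g=x_1^px_2$, so that $g\circ\Phi^+=v^pw$. If the uniform error were $o(h^p)$, Markov's inequality would give $c(w)\to w$ and $b_1(w)\to0$ uniformly. This contradicts (4.1).

Table 4.1 lists some of the exponents in Corollary 1.

**Table 4.1.** Exact approximation orders on generic meshes.

| Coupling | $L^\infty$ | $L^2$ | $H^1$ | $H^2$ |
|---|---|---|---|---|
| None (patchwise norms) | $p+1$ | $p+1$ | $p$ | $p-1$ |
| $C^1$, $s\le p-5$ | $p$ | $p+\frac12$ | $p-\frac12$ | $p-\frac32$ |
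| $C^2$, $s\le p-9$ | $p-1$ | $p-\frac12$ | $p-\frac32$ | $p-\frac52$ |

## 5. Application to Penalized Fitting

Let $r=1$, fix $\lambda>0$, and consider the penalized least squares form

$$a_\lambda(\psi,\psi)=\int_\Omega\psi^2+\lambda\int_\Omega|D^2\psi|^2 .$$

It defines a norm equivalent to that of $H^2(\Omega)$. The Galerkin approximation $g_h\in V_h$ of $g$ is the orthogonal projection for this form, so its $H^2$ error is comparable to $\mathcal E_h(g)$ with $k=q=2$. If $\nu=0$ and (A1), (C1) and (C2) hold, then

$$\|g-g_h\|_{H^2(\Omega)}\asymp h^{p-3/2}.$$

On the mesh of Theorem 3, the Galerkin approximations of $\cos(\pi x_1)$ do not converge to it.

The lower bounds also apply to every estimator $\widehat g\in V_h$ of the function $g$ in a regression model such as $Y=\mathbf Z^{\mathrm T}\boldsymbol\beta+g(\mathbf X)+\epsilon$. They hold for every sample and every penalty parameter. On the mesh of Theorem 3, no such estimator is consistent in the supremum norm at $g=\cos(\pi x_1)$.

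## 6. Concluding Remarks

Smooth splines on hexahedral meshes behave differently from those on triangular, quadrilateral and tetrahedral meshes.

First, a generic $C^r$ interface costs $r$ orders in the uniform norm, however high the degree. The exponent in Theorem 1 depends only on the degree in the tangential variable $v$. Raising the degree across the interface therefore does not help.

Second, trapezoidal interfaces transmit extrapolated values from one edge to another. Enough of them at an edge prevent convergence altogether.

Some cases remain open. We have not found the exact order when $s>p-4r-1$, where Theorem 1 still applies, or classified the special meshes that keep the order $p+1$. The domain in Theorem 3 depends on $p$, and we do not know whether it can be taken to be a cube.

# Appendices

## A. Choosing the Mesh

We construct the mesh of Theorem 3. "Horizontal" refers to the $(x_1,x_2)$-plane, and projections are taken onto that plane.

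**A graph.** For $0\le i<j\le p+1$, choose a point $M_{ij}$ with positive second coordinate, and join it by segments to $A_i$ and $A_j$. Place these points in distinct half-planes bounded by the $x_1$-axis, so that segments meet only at common endpoints. Choose them also so that the projections of the $p+1$ segments at each $A_i$ have distinct directions. Call the $A_i$ and $M_{ij}$ *core vertices*.

**A surface.** Let $\theta>0$ be less than half of the least angle between projected segments at any $A_i$, and let $\delta>0$ be small. At each $M=M_{ij}$, put $M^\pm=M\pm\delta\mathbf b$, where $\mathbf b$ is a horizontal unit vector bisecting the projected angle at $M$.

For each segment $AM$, introduce two points $A^\pm$ in the horizontal plane, at distance $\delta$ from $A$. The direction of $A^\pm-A$ makes the angle $\theta$ with the projected segment, on the same side as $M^\pm$. Take the two bilinear quadrilaterals $A\,M\,M^\pm A^\pm$. Between consecutive segments at $A_i$, add the horizontal rhombus spanned at $A_i$ by the two neighboring points of the form $A^\pm$.

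For small $\delta$, every quadrilateral has a strictly convex projection and is a graph over it. Quadrilaterals with a common core vertex project into nonoverlapping sectors at that vertex, so their projections meet only in a common edge or vertex. Quadrilaterals without a common core vertex lie within $O(\delta)$ of disjoint compact parts of the graph, so they are disjoint.

**The patches.** Fix a small $\varepsilon>0$. Given a vector $\mathbf n_V$ at each vertex $V$ of the surface, erect on each quadrilateral the trilinear patch with vertices $V$ and $V+\varepsilon\mathbf n_V$.

If all $\mathbf n_V$ equal $\mathbf e_3=(0,0,1)$, the preceding observations show that these patches form a mesh. Its domain is connected and locally bi-Lipschitz equivalent to the product of a polygon and an interval. Its intrinsic distance is therefore comparable to Euclidean distance. A small change of the $\mathbf n_V$ acts on the domain as the identity plus a map with small Lipschitz constant. Hence we obtain a mesh whenever all $\mathbf n_V$ are close enough to $\mathbf e_3$.

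For a small $\eta>0$, set

$$\mathbf n_{A_i}=(\eta i^2,0,1),\qquad t_{ij}=-\frac1{\eta(i+j)} .$$

The lines $A_i+t\,\mathbf n_{A_i}$ and $A_j+t\,\mathbf n_{A_j}$ meet at $t=t_{ij}$, in a point $P_{ij}$. Set

$$\mathbf n_{M_{ij}}=\frac{P_{ij}-M_{ij}}{t_{ij}}=\mathbf n_{A_i}+\frac{A_i-M_{ij}}{t_{ij}}=\mathbf e_3+O(\eta).$$

For $M=M_{ij}$ and $A\in\{A_i,A_j\}$, the interface over $AM$ is

$$F(v,w)=(1-w)(A+\varepsilon v\,\mathbf n_A)+w\,(M+\varepsilon v\,\mathbf n_M).$$

It has $F_w=(1-\varepsilon v/t_{ij})(M-A)$. So it is a trapezoid, with $v^*=t_{ij}/\varepsilon$. At $(v^*,0)$,

$$\det(\Phi_u^+,\Phi_u^-,F_v)=\varepsilon\det\big(A^+-A+t_{ij}(\mathbf n_{A^+}-\mathbf n_A),\ A^--A+t_{ij}(\mathbf n_{A^-}-\mathbf n_A),\ \mathbf n_A\big).$$

Every other interface lies over an edge $VV'$ with $V$ a core vertex and $V'$ a non-core vertex. It is twisted if $\det(V'-V,\mathbf n_V,\mathbf n_{V'})\ne0$.

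All these determinants are nonzero polynomials in the vectors at the non-core vertices. Choose those vectors near $\mathbf e_3$ so that none of the determinants vanishes. Then Lemma 1(ii) applies to every interface over a segment $AM$, and $\nu=p+1$. The patches containing any given core vertex are linked through interfaces, so each $\psi\in V_h$ has a single trace on the edge above that vertex.

## B. Technical Lemmas

Below, constants do not depend on $h$, and $h$ is sufficiently small. We use two standard facts about $\mathbb S^n(a,\sigma)$ (Schumaker, 2007, Chapters 4, 6 and 12). Every $f\in C^{a+1}([0,1]^n)$ is within uniform distance $Ch^{a+1}\|f\|_{W^{a+1,\infty}}$ of this space. Also, the uniform norm of a spline is equivalent, uniformly in $h$, to the maximum norm of its B-spline coefficients.

**Proof of Lemma 1.** (i) Fix $w$ in the interior of a knot interval, with nonzero resultant. On each of the two cells adjacent to $F(I\times\{w\})$, the function $S=\psi\circ\Phi$ is a polynomial. We have $D^r\psi[\mathbf e^r]\circ\Phi=L^rS$, where

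$$L=\frac{\det(\mathbf e,\Phi_v,\Phi_w)\,\partial_u+\det(\Phi_u,\mathbf e,\Phi_w)\,\partial_v+\det(\Phi_u,\Phi_v,\mathbf e)\,\partial_w}{\det(\Phi_u,\Phi_v,\Phi_w)} .$$

At $u=0$, the two cells give rational functions of $v$ whose poles lie among the zeros of $\alpha^+(\cdot,w)$ and of $\alpha^-(\cdot,w)$, respectively. They agree on $I$, because $\psi\in C^r$. So they are the same rational function. It has no finite pole and is therefore a polynomial.

To bound its degree, use a side on which $\alpha^\pm(\cdot,w)$ has degree two. Expand in descending powers of $v$, with coefficients that are analytic in the other two variables near $(0,w)$. The denominator of $L$ has degree two in $v$, and the three numerators have degrees at most $1$, $2$ and $1$. The operators $\partial_u$ and $\partial_w$ do not raise the leading power of $v$, while $\partial_v$ lowers it. Hence each application of $L$ lowers the leading power by at least one, and $L^rS=O(v^{p-r})$. The finitely many remaining values of $w$ follow by continuity.

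(ii) On each small square of the interface, (2.2) is a polynomial identity, so it also holds at $v=v^*$. The first three coefficients contain the column $F_w$ and vanish there. Thus $\partial_w\pi_w(v^*)=0$ for all but finitely many $w$. The function $w\mapsto\pi_w(v^*)$ is continuous and piecewise polynomial, so it is constant. $\square$

**Lemma B.1.** *Let $Q\subset\mathbb R^n$ be a cube of side $h\le1$, and let $P$ be a polynomial of degree at most $p$ in each variable. Let $f\in C^\mu(Q)$ with $1\le\mu\le p+1$. For $0\le k\le l\le\mu$,*

$$\|f-P\|_{W^{l,\infty}(Q)}\le C\big(h^{k-l-n/q}\|f-P\|_{W^{k,q}(Q)}+h^{\mu-l}\|f\|_{W^{\mu,\infty}(Q)}\big).$$

*Proof.* Let $T$ be a Taylor polynomial of $f$ of degree $\mu-1$ at a point of $Q$. Then $\|f-T\|_{W^{j,\infty}}\le Ch^{\mu-j}\|f\|_{W^{\mu,\infty}}$ for $j\le\mu$. Scaling and equivalence of norms on polynomials give $\|T-P\|_{W^{l,\infty}}\le Ch^{k-l-n/q}\|T-P\|_{W^{k,q}}$. Apply the triangle inequality twice. $\square$

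**Lemma B.2.** *Let $0\le\sigma<a\le p$, $0\le\rho\le a$ and $1\le\mu\le a+1$. Let $f\in C^{a+1}([0,1]^n)$ have norm $O(1)$. Suppose that on each facet $x_i=\text{const}$ of the cube we are given $b_0,\dots,b_\rho\in\mathbb S^{n-1}(a,\sigma)$, which are numbers if $n=1$, with*

$$b_l-\partial_i^lf=O(h^{\mu-l}).$$

*Suppose that the data are compatible: where two facets meet, they prescribe the same mixed derivatives $\partial_i^l\partial_{i'}^{l'}$ for $l,l'\le\rho$. Then there is $S\in\mathbb S^n(a,\sigma)$ with $\partial_i^lS=b_l$ on every facet, such that $S-f=O(h^\mu)$ everywhere and $S-f=O(h^{a+1})$ outside a boundary layer of width $O(h)$.*

*Proof.* Choose $S_0\in\mathbb S^n(a,\sigma)$ with $S_0-f=O(h^{a+1})$. By Lemma B.1, $h^l(b_l-\partial_i^lS_0)=O(h^\mu)$ on each facet.

Use B-splines whose end knots have multiplicity $a+1$. The scaled derivatives $h^l\partial_i^l$, $l\le\rho$, on a facet correspond to the first $\rho+1$ layers of coefficients, through an invertible triangular matrix independent of $h$. The data therefore prescribe these layers, and the prescribed values differ from those of $S_0$ by $O(h^\mu)$.

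Layers at opposite facets are disjoint. Coefficients common to the layers of two adjacent facets are determined by the mixed derivatives on the intersection, so the two prescriptions agree. Replace the coefficients of $S_0$ in all these layers by the prescribed ones. The change is $O(h^\mu)$ and is supported within $O(h)$ of the boundary. $\square$

### B.1. Proof of Theorem 1

Put $N=p+1-r$ and $\mathbf d=F_{vw}$. By (C1), there is $\chi\in C_c^\infty(0,1)$ with

$$c_0=\int_0^1\Big|\int_0^1\chi(w)\,\Theta_g(v,w)\,dw\Big|\,dv>0 .$$

Fix $v_0$ in the interior of a knot interval, and let $\mathbf e=F_w(v_0)$. For $\varphi$ equal to $g$ or to an element of $V_h$, define

$$I_\varphi(v)=\int_0^1\chi(w)\,D^r\varphi(F(v,w))[\mathbf e^r]\,dw,\qquad\Lambda_{v_0}(\varphi)=I_\varphi^{(N)}(v_0).$$

Lemma 1(i) gives $\Lambda_{v_0}(\psi)=0$ for $\psi\in V_h$. Since $F$ is affine in $v$, we also have $\Lambda_{v_0}(g)=\int\chi(w)\Theta_g(v_0,w)\,dw$.

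We next express $\Lambda_{v_0}$ through derivatives of order $N$ only. Let $G_j=D^j\varphi(F)[\mathbf d^j]$, which is of class $C^{r-j}$. We have $\mathbf e=F_w(v)+(v_0-v)\mathbf d$, and $F$ is affine in $w$. Hence

$$D^r\varphi(F)[\mathbf e^r]=\sum_{j=0}^r\binom rj(v_0-v)^j\,\partial_w^{\,r-j}G_j .$$

Integrate by parts in $w$, and then differentiate $N$ times at $v=v_0$. This gives

$$\Lambda_{v_0}(\varphi)=(-1)^r\sum_{j=0}^{\min(r,N)}\binom rj\frac{N!}{(N-j)!}\int_0^1\chi^{(r-j)}(w)\,D^N\varphi(F(v_0,w))[F_v^{\,N-j},\mathbf d^j]\,dw. \tag{B.1}$$

Derivatives of a spline are taken cell by cell on the side of $\Phi^+$.

Let $\psi\in V_h$ and $R=(g-\psi)\circ\Phi^+$. Let $Q$ range over the $h^{-2}$ small cubes adjacent to $u=0$. By (B.1),

$$c_0=\int_0^1|\Lambda_{v_0}(g-\psi)|\,dv_0\le Ch^2\sum_Q\|R\|_{W^{N,\infty}(Q)} .$$

Apply Lemma B.1 with $l=N$ and $\mu=N+1\le p+1$, and then Hölder's inequality:

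$$c_0\le Ch^{2+k-N-3/q}\sum_Q\|R\|_{W^{k,q}(Q)}+Ch\le Ch^{k-N-1/q}\|g-\psi\|_{W^{k,q}(\Omega)}+Ch .$$

For small $h$ the last term is below $c_0/2$, and the theorem follows. $\square$

### B.2. Proof of Theorem 2

Normalize $\|g\|_{W^{p+1,\infty}(\Omega)}=1$. Put $m_1=m+4r\nu$. Thus $m_1=p-r$ if $\nu=0$, and $m_1=p-3r$ otherwise. Splines are continued beyond $[0,1]$ by their end pieces.

For an interface $\Gamma$, let $\mathbf d=F_{vw}$ if $\Gamma$ is twisted, and let $\mathbf d$ be a unit normal otherwise. Define

$$X(v,w,z)=F(v,w)+z\,\mathbf d,\qquad J_\Gamma=\det(F_v,F_w,\mathbf d).$$

The function $J_\Gamma$ is affine and has no zero on $[0,1]^2$. It is constant unless $\Gamma$ is exceptional. Hence $X$ gives analytic coordinates near $\Gamma$.

*Step 1: edges.* For each edge, choose affine coordinates $(t,y_1,y_2)$ in which the edge is $\{0\le t\le1,\ \mathbf y=\mathbf0\}$. Let $W(t)$ be the product of the restrictions of $J_\Gamma^{4r}$ to the edge, over all interfaces containing it. Then $\deg W\le4r\nu$, and $W$ has no zero on $[0,1]$.

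For each multi-index $\beta$ with $|\beta|\le2r$, apply Lemma B.2 with $n=1$ to $W^{-1}\partial_{\mathbf y}^\beta g(t,\mathbf0)$. We obtain

$$E_\beta\in\mathbb S(m-|\beta|,\ s+3r-|\beta|),$$

with error $O(h^{m+1-|\beta|})$ and with exact derivatives up to order $4r-|\beta|$ at both ends. Condition (C2) makes these parameters admissible. Define

$$E(t,\mathbf y)=W(t)\sum_{|\beta|\le2r}E_\beta(t)\,\frac{\mathbf y^\beta}{\beta!} .$$

On the edge, the entries of $D^jE$ are the functions $\partial_t^{\,j-|\beta|}(WE_\beta)$. For $j\le2r$ they have the following properties, where (b) uses Lemma B.1.

- **(a)** They lie in $\mathbb S(m_1-j,\ s+r)$. Their pieces are divisible by $J_\Gamma^{4r-j}$, for each interface $\Gamma$ containing the edge.
- **(b)** They differ from the entries of $D^jg$ by $O(h^{m+1-j})$. At both ends, this difference vanishes together with its $t$-derivatives up to order $2r$.

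*Step 2: interfaces.* Fix an interface $\Gamma$ and write $J=J_\Gamma$. For $0\le l\le r$, we approximate $f_l=J^{-2r}\partial_z^l(g\circ X)|_{z=0}$. On the side $w=0$, with the function $E$ of that edge, prescribe the normal derivatives

$$\partial_w^i\{J^{-2r}\partial_z^l(E\circ X)\}=\sum_{c=0}^i\kappa_{ic}\,J^{-2r-c}\,D^{i-c+l}E\,[F_w^{\,i-c},\mathbf d^l],\qquad0\le i\le2r-l. \tag{B.2}$$

The $\kappa_{ic}$ are constants given by the Leibniz rule. Treat the other three sides in the same way.

By (a), the derivative of $E$ in each term is divisible by $J^{4r-i+c-l}$, and $4r-i+c-l\ge2r+c$. Since $F_w$ is affine in $v$, the function (B.2) lies in $\mathbb S(m_1-l,\ s+r)$. The same formula with $g$ in place of $E$ gives $\partial_w^if_l$. By (b), the difference is $O(h^{m+1-l-i})$, and its derivatives up to order $2r$ vanish at the corners. So the data on the four sides are compatible.

Lemma B.2, with $\rho=2r-l$ and $\mu=m+1-l$, now gives

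$$G_l\in\mathbb S^2(m_1-l,\ s+r-l)$$

with the normal derivatives (B.2) and with $G_l-f_l=O(h^{m+1-l})$. Define a $C^r$ function $\Psi$ near $\Gamma$ by

$$\Psi\circ X=J^{2r}\sum_{l=0}^rG_l(v,w)\,\frac{z^l}{l!} .$$

We claim that, entry by entry and for $j\le r$,

$$D^j\Psi\circ F\in\mathbb S^2(p-r,\ s),\qquad(D^j\Psi-D^jg)\circ F=O(h^{m+1-j}). \tag{B.3}$$

The estimate follows from Lemma B.1 and the chain rule. For the membership there are two cases.

If $\Gamma$ is twisted, $J$ is constant. Derivatives in fixed physical directions are constant linear combinations of $\partial_v-w\partial_z$, $\partial_w-v\partial_z$ and $\partial_z$. Consider the sums $\sum_{l\le r}H_lz^l$ with $H_l\in\mathbb S^2(m_1-l,\ \tau-l)$. Each of the three operators maps this class into the class with $\tau-1$ in place of $\tau$. We start from $\tau=s+r$, so after at most $r$ derivatives the trace at $z=0$ lies in $\mathbb S^2(m_1,s)$.

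If $\Gamma$ is planar, the physical derivatives are combinations of $\partial_z$ and of operators $J^{-1}\{a(v)\partial_v+b(w)\partial_w\}$ with $a,b$ affine. For $c\ge1$, such an operator maps $J^{2c}H$ to $J^{2c-2}\widetilde H$, where

$$\widetilde H=2c\,(aJ_v+bJ_w)H+J\,(aH_v+bH_w).$$

Passing from $H$ to $\widetilde H$ raises the degree in each variable by at most one and lowers the smoothness by at most one. Thus the traces of derivatives of order at most $r$ lie in $\mathbb S^2(m_1+2r,\ s)$. If $\Gamma$ is exceptional, then $m_1+2r=p-r$. If $\Gamma$ is a parallelogram, then $J,a,b$ are constant and the degree stays at most $m_1$. This proves (B.3).

For either patch $\Phi$ adjacent to $\Gamma$, define the face data

$$b_j=\partial_u^j(\Psi\circ\Phi)|_{u=0}=D^j\Psi(F)[\Phi_u^{\,j}],\qquad0\le j\le r.$$

Since $\Phi_u$ is bilinear in $(v,w)$, (B.3) gives

$$b_j\in\mathbb S^2(p,s),\qquad b_j-\partial_u^j(g\circ\Phi)=O(h^{m+1-j}). \tag{B.4}$$

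We also claim that on the edge $u=w=0$, and likewise on the other three edges,

$$\partial_w^ib_j=\partial_w^i\partial_u^j(E\circ\Phi),\qquad0\le i,j\le r. \tag{B.5}$$

Near a point of the edge that is not a knot, $\Psi$ and $E$ are analytic. By (B.2), $\partial_w^i\partial_z^l\{(\Psi-E)\circ X\}$ vanishes on the edge whenever $l\le r$ and $i+l\le2r$. Hence $\Psi-E=z^{r+1}R_1+R_2$, where $R_1,R_2$ are analytic and all derivatives of $R_2$ up to order $2r$ vanish on the edge. In the coordinates of the patch, $z$ is divisible by $u$. So neither term contributes to the derivatives in (B.5). Continuity extends the identity to the knots.

*Step 3: boundary faces.* Let $u=0$ be a face that belongs to only one patch. The right side of (B.5) is a linear combination of terms $D^cE[\cdots]$ with $c\le i+j$. The $c$ arguments are among $\Phi_u$, $\Phi_w$ and $\Phi_{uw}$, each of which is affine in $v$.

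By (a), this function lies in $\mathbb S(m_1,s)$. By (b), it approximates $\partial_w^i\partial_u^j(g\circ\Phi)$ with error $O(h^{m+1-i-j})$, and the data on the four sides are compatible at the corners. Apply Lemma B.2 to $\partial_u^j(g\circ\Phi)|_{u=0}$, with $a=m_1$, $\sigma=s$, $\rho=r$ and $\mu=m+1-j$. This gives data $b_j$ satisfying (B.4) and (B.5) on the boundary face as well.

*Step 4: patches.* Each face of each patch now carries data satisfying (B.4). By (B.5), two adjacent faces prescribe the same mixed derivatives on their common edge, namely those of $E\circ\Phi$. Apply Lemma B.2 to $g\circ\Phi$, with $n=3$, $a=p$, $\sigma=s$, $\rho=r$ and $\mu=m+1$. This defines $\psi\circ\Phi\in\mathbb S^3(p,s)$ on every patch.

On an interface, the derivatives of $\psi$ up to order $r$ from both sides equal those of $\Psi$. The patches containing any point of $\Omega$ are linked through interfaces containing that point. Hence $\psi\in V_h$.

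By Lemma B.1, the derivatives of $g-\psi$ up to order $k$ are $O(h^{m+1-k})$ on a set of volume $O(h)$, and $O(h^{p+1-k})$ elsewhere. Since $k\le r+1$, these piecewise derivatives are the weak derivatives. Since $p\ge m+1$, we conclude that $\|g-\psi\|_{W^{k,q}(\Omega)}=O(h^{m+1-k+1/q})$. $\square$

### B.3. Proof of Theorem 3

Take the mesh of Appendix A, and let $\psi\in V_h$. Let $\pi_i(t)$ be the polynomial of degree at most $p$ that equals $\psi(A_i+t\,\mathbf n_{A_i})$ for $0\le t\le\varepsilon h$. Apply Lemma 1(ii), with $I=[0,h]$, to the interfaces over $A_iM_{ij}$ and $A_jM_{ij}$. They share the edge above $M_{ij}$ and have the same $v^*$. Therefore

$$\pi_i(t_{ij})=\pi_j(t_{ij})\qquad\text{for all }i\ne j. \tag{B.6}$$

Put $\xi_i(t)=i+\eta i^2t$, and consider the rational function

$$R(t)=\sum_{i=0}^{p+1}\frac{\pi_i(t)}{\prod_{j\ne i}\{\xi_i(t)-\xi_j(t)\}} .$$

The $i$-th denominator has degree $p+1$, and its zeros $t_{ij}$, $j\ne i$, are distinct. At $t_{ij}$ we have $\xi_i=\xi_j$. By (B.6), the $i$-th and $j$-th terms have opposite residues there. Different pairs with the same value of $t_{ij}$ are disjoint, because they have the same sum $i+j$. Thus all poles cancel and $R$ is a polynomial. Each term tends to zero at infinity, so $R\equiv0$.

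At $t=0$, the $i$-th denominator equals $(-1)^{p+1-i}\,i!\,(p+1-i)!$, and $\pi_i(0)=\psi(A_i)$. This proves (3.1).

For $g=\cos(\pi x_1)$ we have $g(A_i)=(-1)^i$, so

$$2^{p+1}=\sum_{i=0}^{p+1}(-1)^i\binom{p+1}{i}(g-\psi)(A_i)\le2^{p+1}\|g-\psi\|_{L^\infty(\Omega)} .$$

The bound in $H^2$ follows because, in three dimensions, $H^2$ embeds continuously in $L^\infty$ on each patch. $\square$
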